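\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theoremI}{Theorem I}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\R}{\mathbf R}
\newcommand{\ov}{\overline}
\newcommand{\bo}{\partial}

\title[A short proof of asymptotic periodicity]{A short proof of asymptotic periodicity for automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levitt and Lustig proved that every automorphism of a free group $F_k$ has a power under which all orbits in $F_k\cup\bo F_k$ converge. We give a short proof, with an exponent depending only on $k$. The hard part of the original argument compares improved relative train tracks for the automorphism and for its inverse. We replace it by a pigeonhole argument on a single train track.
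\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and statement of results}

Consider the automorphism $a\mapsto ab$, $b\mapsto a$ of the free group of rank $2$. The successive images $ab$, $aba$, $abaab,\dots$ of $a$ extend one another, so they converge to an infinite word. The images of $a^{-1}$ do not converge, since they begin alternately with $b^{-1}$ and $a^{-1}$. They do once the automorphism is replaced by its square.

These two orbits are easy to follow because no cancellation occurs. For an infinite word, cancellation may go on forever and eventually destroy every prefix. Levitt and Lustig \cite{LL} showed that the outcome is nevertheless always the same. Write $\ov F_k=F_k\cup\bo F_k$ for the compact space of finite and infinite reduced words, on which $\Aut(F_k)$ acts by homeomorphisms.

\begin{theoremI}[Levitt--Lustig]
For every $k\ge2$ there is an integer $q\ge1$ such that, for all $\alpha\in\Aut(F_k)$ and all $X\in\ov F_k$, the sequence $\alpha^{qn}(X)$ converges to a fixed point of $\alpha^q$ as $n\to+\infty$.
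\end{theoremI}

Our purpose is to give a simpler proof. We take as known the train tracks of Bestvina and Handel \cite{BH}, Cooper's bounded cancellation lemma \cite{Co}, the $\R$-tree associated to a train track \cite{GJLL}, and the Gaboriau--Levitt bound on its point stabilizers \cite{GL}. These results are also the starting point of \cite{LL}. They are stated in \S1.c, and nothing proved in \cite{LL} is assumed.

\medskip

We keep the general plan of Levitt and Lustig, which is an induction on $k$. In the main case, $\alpha$ is represented by an expanding homothety of an $\R$-tree. Its fixed point $Q$ has a stabilizer $P$ of rank less than $k$, so induction applies to points of $\bo P$. If the points $gQ$, for $g$ near $X$, all lie beyond a common arc issuing from $Q$, then the expansion controls the orbit of $X$. The difficulty lies in the set $K$ of remaining boundary points.

In \cite{LL} this set is the subject of \S\S6--8. The argument there uses the improved relative train tracks of \cite{BFH2} and the structure of their Nielsen paths, adds shortcuts along these paths, and transfers estimates through a quasi-isometry to a paired train track for $\alpha^{-1}$. It also uses the boundary map of \cite{LL3}.

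We prove directly that $K$ consists of finitely many $P$-orbits. The idea is as follows. A ray going to a point of $K$ is made of short legal pieces. Under a fixed power of the train track map, infinitely many of these pieces are swallowed by their neighbors (\S5). The common part of two such rays gains only boundedly many pieces at its ends, so if it is long, the number of its pieces drops. Any finite family of points in distinct $P$-orbits therefore becomes uniformly separated under iteration, and compactness bounds its size (\S6).

Two smaller simplifications come with this. Elements of $F_k$ need no separate analysis. And the exponent $q$ comes out of the induction, so we do not need the bound on periods from \cite{LL2}.

\medskip

Several ingredients come from earlier work. Lemma \ref{criterion} is a variant of \cite[Lemma 2.1]{LL}, and its use in \S\S3 and 4 follows that paper. The finiteness of $K$ modulo $P$ is not a new statement. It is contained in the bound on the $\mathcal Q$-index obtained by Coulbois and Hilion \cite{CH}, who develop a Rips machine for systems of isometries on compact trees. What we contribute is the direct argument of \S\S5 and 6. Counting illegal turns under iteration is a standard technique (see \cite{BFH1,LL,Lu}), and Lemma \ref{overlap} is akin to the finiteness of indivisible Nielsen paths \cite{BH,BFH2}. The final count is modelled on Schwartzman's theorem that a compact metric space with a positively expansive homeomorphism is finite (see \cite{CK}). A comparable count is used in \cite{BHLM} to bound the fibers of Cannon--Thurston maps into hyperbolic spaces.

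\section{Preliminaries}

\subsection{The compactification}

We write $F=F_k$ and fix a basis. The distance between distinct words $X,Y\in\ov F$ is $2^{-j}$, where $j$ is the length of their longest common prefix. Two sequences are \emph{asymptotic} if $d(X_n,Y_n)\to0$. Since $d$ is an ultrametric, $X_n$ converges as soon as $d(X_n,X_{n+1})\to0$. For $g\ne1$ we set $g^{\pm\infty}=\lim_{n\to\pm\infty} g^n$.

If $J\subset F$ is a finitely generated subgroup, its closure in $\ov F$ is $\ov J=J\cup\bo J$, and $J$ acts cocompactly on $\bo F\setminus\bo J$.

We call $\alpha$ \emph{convergent} if $\alpha^nX$ converges for every $X\in\ov F$. In this case all limits and all periodic points are fixed by $\alpha$, and all positive powers of $\alpha$ are convergent. The next observation goes back to \cite{LL1} (see also \cite{Hi}).

\begin{lemma}\label{boundary}
If $\alpha^nX$ converges for every $X\in\bo F$, then $\alpha$ is convergent.
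\end{lemma}

\begin{proof}
A word $h\ne1$ shares at least half of its length with $h^\infty$. If $g\in F$ is not periodic, the length of $\alpha^ng$ tends to infinity, so $\alpha^ng$ is asymptotic to $\alpha^n(g^\infty)$. If $g\ne1$ is periodic, then $g^\infty$ is periodic, hence fixed. Thus $\alpha$ preserves the maximal cyclic subgroup containing $g$ and fixes one of its ends, so $\alpha g=g$.
\end{proof}

\subsection{Free splittings}

A \emph{free splitting} is a simplicial tree $S$ with a nontrivial minimal action of $F$ whose edge stabilizers are trivial. The graph $S/F$ is finite, and the stabilizer $F_v$ of a vertex is a free factor of rank less than $k$. One obtains $S$ from the universal covering $\widetilde G$ of a finite graph with fundamental group $F$ by collapsing the components of an invariant forest.

For $x\in S$ and $X\in\bo F$, let $[x,X]$ be the image in $S$ of a ray in $\widetilde G$ going from a lift of $x$ to $X$. If $X\in\bo F_v$ for some vertex $v$, this is the segment $[x,v]$. Otherwise it is a ray. In this way the set $\bo S$ of ends of $S$ becomes a subset of $\bo F$. It is nonempty and $F$-invariant, hence dense.

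If $e$ is an oriented edge with origin $x$, we let $U(e)$ be the set of $X\in\bo F$ such that $[x,X]$ begins with $e$. The following facts are read off from the locally finite tree $\widetilde G$. Here $x,y\in S$ and $g_n,g'_n\in F$.

\begin{itemize}
\item[(S1)] $U(e)$ is open in $\bo F$. If the edges $e_n$ are distinct and point away from a given vertex, the diameter of $U(e_n)$ tends to $0$.
\item[(S2)] If $g_n\to X\in\bo F$, each compact subsegment of $[x,X]$ lies in $[x,g_ny]$ for large $n$. Conversely, if $g_ny$ tends to an end $X$ of $S$, then $g_n\to X$.
\item[(S3)] If $d(x,[g_nx,g'_nx])\to\infty$, then $g_n$ and $g'_n$ are asymptotic.
\end{itemize}

A Lipschitz map $f:S\to S$ \emph{represents} $\alpha$ if it takes vertices to vertices and $fg=\alpha(g)f$ for all $g\in F$. For such a map we have:

\begin{itemize}
\item[(S4)] $\alpha(\bo F_v)\subset\bo F_{f(v)}$, and therefore $\alpha^{-1}(\bo S)\subset\bo S$. If $X$ and $\alpha X$ are in $\bo S$, and $x_n\in S$ tends to $X$, then $f(x_n)\to\alpha X$.
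\end{itemize}

For the last assertion, apply (S2) to points $g_ny$ at bounded distance from $x_n$.

\subsection{The train track and its limit}

A map $h$ between trees has \emph{bounded backtracking}, with constant $B$, if $h([x,y])$ always lies within distance $B$ of $[h(x),h(y)]$.

\begin{theorem}[\cite{BH,Co,GJLL}]\label{tt}
Every $\alpha\in\Aut(F)$ is represented by a map $f:S\to S$, where $S$ is a free splitting with an invariant metric, such that for some $\lambda\ge1$ each $f^n$ embeds each edge and multiplies lengths on it by $\lambda^n$. If $\lambda=1$, then $f$ is an automorphism of $S$.

If $\lambda>1$, the metric space associated to the pseudo-distance $\lim\lambda^{-n}d(f^nx,f^ny)$ is an $\R$-tree $T$. The quotient map $\pi:S\to T$ is equivariant and isometric on edges, and:
\begin{itemize}
\item[(a)] the action of $F$ on $T$ is nontrivial and minimal, with trivial arc stabilizers;
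\item[(b)] there is a bijective homothety $H$ of $T$, of ratio $\lambda$, with $\pi f=H\pi$;
\item[(c)] $\pi$ and each $f^n$ have bounded backtracking.
\end{itemize}
\end{theorem}

To get $S$, take a relative train track map \cite[Theorem 5.12]{BH} and collapse, in the universal covering, all edges below the top stratum. The remaining edges are given their Perron--Frobenius lengths. For $T$, see \cite[\S2]{GJLL}, or the recent account in \cite[\S II.1]{Mu}. As for (c), bounded cancellation gives a constant $B$ for $f$. Then $B(1+\lambda+\dots+\lambda^{n-1})$ works for $f^n$, and $B/(\lambda-1)$ works for $\pi$.

A \emph{direction} at a point of an $\R$-tree is a component of the complement of that point.

\begin{theorem}[{\cite[Theorem III.2]{GL}}]\label{index}
For an action of $F_k$ on an $\R$-tree satisfying {\rm(a)}, the stabilizer of any point has rank less than $k$, and has at most $2k$ orbits of directions at that point.
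\end{theorem}

\section{A criterion for convergence}

\begin{lemma}\label{criterion}
Let $J\subset F$ be a finitely generated subgroup such that $\alpha(J)=J$ and $\alpha|_J$ is convergent. Let $X\in\bo F$, $w\in J$ and $r\ge1$, with $r=1$ or $w\ne1$. If $\alpha^n(\alpha^rX)$ and $\alpha^n(wX)$ are asymptotic, then $\alpha^nX$ converges.
\end{lemma}

\begin{proof}
Put $X_n=\alpha^{rn}X$ and $w_n=\alpha^{rn}w$, so that $d(X_{n+1},w_nX_n)\to0$. If $w=1$, then $r=1$ and we are done. Suppose $w\ne1$. It is enough to show that $X_n$ converges to a point fixed by $\alpha$. Let $\Omega$ be the set of limit points of $X_n$. It is closed and $\alpha^r$-invariant.

$\bullet$ Suppose $\alpha w\ne w$. Then $w$ is not periodic, so $w_n$ and $w_n^{-1}$ converge to points $A^+$ and $A^-$ of $\bo J$, both fixed by $\alpha$. Let $X_n\to Z\ne A^-$ along a subsequence. Along it, the cancellation in $w_nX_n$ is bounded, so $w_nX_n\to A^+$. Hence $\alpha^rZ=A^+$, that is, $Z=A^+$. Thus every point of $\Omega$ is fixed by $\alpha$. By compactness $d(X_n,X_{n+1})\to0$, and $X_n$ converges.

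$\bullet$ Suppose $\alpha w=w$. Then $\alpha^r$ agrees on $\Omega$ with left multiplication by $w$. So either $\Omega=\{w^{-\infty}\}$, or $w^\infty\in\Omega$. Every small ball $V$ around $w^\infty$ satisfies $wV\subset V$. As $d$ is an ultrametric, $X_n\in V$ implies $X_{n+1}\in V$ for large $n$. Thus $X_n$ converges to $w^{-\infty}$ or to $w^\infty$, and both are fixed by $\alpha$.
\end{proof}

\section{The simplicial case}

Set $q_1=2$ and $q_k=(6k)!\,q_{k-1}^2$. We prove Theorem I with $q=q_k$ by induction, ranks $0$ and $1$ being trivial. From now on $k\ge2$, and we assume that the $q_{k-1}$-th power of every automorphism of a free group of rank less than $k$ is convergent. Let $S$, $f$, $\lambda$ be given by Theorem \ref{tt}.

\begin{proposition}\label{simplicial}
If $\lambda=1$, then $\alpha^{qn}X$ converges for every $X\in\bo F$.
\end{proposition}

\begin{proof}
After erasing vertices of valence $2$, there are at most $3k-3$ orbits of edges. Raise $\alpha$ and $f$ to the power $(6k)!$, so that $f$ preserves each orbit of oriented edges, and collapse all edges outside one orbit. Now $S$ is a free splitting with one orbit of edges, and $f$ is an automorphism of $S$ without inversions. By (S4) we have $\alpha(U(e))=U(fe)$.

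Suppose that $f$ fixes no vertex. Then it translates along a line, from an end $X^-$ to an end $X^+$, and both ends are fixed by $\alpha$. Any $X\ne X^-$ lies in $U(e)$ for some edge $e$ of this line pointing to $X^+$. Since $U(f^ne)$ contains $\alpha^nX$ and $X^+$, (S1) gives $\alpha^nX\to X^+$.

Now suppose that $f$ fixes a vertex $v$. Call a fixed vertex $u$ \emph{good} if $\alpha|_{F_u}$ is convergent. We first show:
\begin{itemize}
\item[$(*)$] \emph{If an edge $e$ issues from a good vertex $u$ and $fe\ne e$, the edges $f^ne$ are all distinct.}
\end{itemize}
Write $fe=we$ with $1\ne w\in F_u$. If $f^je=e$ with $j\ge1$, then $\alpha^j(w)e=f^{j+1}e=we$. So $w$ is periodic, hence fixed. But then $e=f^je=w^je$, which is impossible.

Next we make all fixed vertices good, by raising $\alpha$ twice to the power $q_{k-1}$. After the first step, $v$ is good. If at that stage no edge at $v$ is fixed, then by $(*)$ the vertex $v$ is the only fixed vertex of every positive power of $f$. If some edge $e$ at $v$ is fixed, the second step makes both its endpoints good. Every fixed vertex is then an endpoint of a fixed edge $ge$. The equality $ge=f(ge)=\alpha(g)e$ shows that $\alpha$ commutes with conjugation by $g$, so the endpoints of $ge$ are good too. In total, we have replaced $\alpha$ by $\alpha^q$.

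Let $X\in\bo F$. If $f$ fixes $[v,X]$ pointwise, then either $X\in\bo F_u$ with $u$ good, or $X$ is an end fixed by $\alpha$. Otherwise, let $e$ be the first edge of $[v,X]$ which is not fixed. Its origin $u$ is good, and $fe=we$ with $w\in F_u$. Both $\alpha^n(\alpha X)$ and $\alpha^n(wX)$ lie in $U(f^{n+1}e)$. They are asymptotic by $(*)$ and (S1), and Lemma \ref{criterion} applies with $J=F_u$.
\end{proof}

\section{Reduction to a finiteness statement}

Suppose now that $\lambda>1$. The homothety $H$ satisfies $Hg=\alpha(g)H$ and has a unique fixed point $Q$ in the completion $\ov T$. The stabilizer $P$ of $Q$ satisfies $\alpha(P)=P$. By Theorem \ref{index}, it has rank less than $k$ and at most $2k$ orbits of directions at $Q$. (If $Q\notin T$, then $P$ is trivial and there is only one direction.)

Fix a vertex $o\in S$. Let $C$ be the sum of $d(\pi o,Q)$ and a backtracking constant for $\pi$. For $g,g'\in F$,
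\begin{equation}\label{bbt}
\pi([go,g'o])\ \text{ lies within distance $C$ of }\ [gQ,g'Q].
\end{equation}

Let $I\subset\ov T$ be a nondegenerate arc issuing from $Q$. We say that $X\in\bo F$ \emph{escapes through $I$} if $I\subset[Q,gQ]$ for all $g\in F$ sufficiently close to $X$. In that case $pX$ escapes through $pI$ for $p\in P$, and $\alpha^{\pm1}X$ escapes through $H^{\pm1}I$. The points which escape through some arc form an open set; in \cite{LL} they are the points with $Q(X)\ne Q$. We define
\[
K=\{X\in\bo F\setminus\bo P : X\text{ does not escape}\}.
\]
This set is invariant under $P$ and $\alpha^{\pm1}$. It is closed in $\bo F\setminus\bo P$, so \emph{$P$ acts cocompactly on $K$}.

\begin{lemma}\label{escape}
\begin{enumerate}
\item If $X$ and $Y$ escape through the same arc, then $\alpha^nX$ and $\alpha^nY$ are asymptotic.
\item If $X\in K$, then $\pi([o,X])$ lies within distance $C$ of $Q$.
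\item No $X\in K$ is a limit of elements $g_i\in F$ fixing a common point of $T$. In particular, $K\subset\bo S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be the arc and $|I|$ its length. Choose $g_n,g'_n\in F$ within $1/n$ of $\alpha^nX$ and $\alpha^nY$ respectively, such that $[Q,g_nQ]$ and $[Q,g'_nQ]$ contain $H^nI$. Then $[g_nQ,g'_nQ]$ is at distance at least $\lambda^n|I|$ from $Q$. Since $\pi$ is $1$-Lipschitz, \eqref{bbt} gives $d(o,[g_no,g'_no])\ge\lambda^n|I|-2C$. Now use (S3).

(2) Let $x\in[o,X]$. For $g$ close to $X$ we have $x\in[o,go]$ by (S2), so $\pi x$ is within $C$ of $[Q,gQ]$. If $d(Q,\pi x)>C$, then $X$ escapes through an initial arc of $[Q,\pi x]$.

(3) Suppose that $g_i\to X$ and that every $g_i$ fixes $z=\pi x$. Then $\pi([x,g_ix])$ lies within $C$ of $z$, and by (S2) so does $\pi([x,X])$. As $[x,X]$ meets $[o,X]$, assertion (2) gives $d(z,Q)\le2C$. The same reasoning applies to $\alpha^nX$ and $H^nz$, so $\lambda^nd(z,Q)\le2C$ for all $n$. Hence $z=Q$ and $X\in\bo P$, a contradiction. Finally, $F_v$ fixes $\pi v$, so $K$ meets no $\bo F_v$.
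\end{proof}

The following result will be proved in \S6.

\begin{theorem}\label{finite}
\begin{enumerate}
\item The set $K$ consists of finitely many $P$-orbits.
\item If $X\in K$ is periodic, there are $r\ge1$ and $Y\in\bo F\setminus\{X\}$ such that $\alpha^{-rn}Y\to X$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem I, assuming Theorem \ref{finite}]
Put $\gamma=\alpha^q$. By Lemma \ref{boundary}, it suffices to show that $\gamma^nX$ converges for $X\in\bo F$. If $\lambda=1$, this is Proposition \ref{simplicial}. If $\lambda>1$, then $\gamma|_P$ is convergent by induction, and $H^q$ preserves each $P$-orbit of directions at $Q$ because $(2k)!$ divides $q$.

$\bullet$ If $X\in\bo P$, we are done.

$\bullet$ If $X$ escapes through $I$, choose $w\in P$ such that $H^qI$ and $wI$ share an initial arc. Both $\gamma X$ and $wX$ escape through this arc. By Lemma \ref{escape}(1), Lemma \ref{criterion} applies to $\gamma$, with $J=P$ and $r=1$.

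$\bullet$ If $X\in K$ is not periodic, Theorem \ref{finite}(1) gives $\gamma^rX=wX$ for some $r\ge1$ and $w\in P$. Here $w\ne1$, so Lemma \ref{criterion} applies again.

In particular, we have now proved convergence at all non-periodic boundary points, for every automorphism of $F$. The only case left is that of a periodic $X\in K$. The point $Y$ given by Theorem \ref{finite}(2) is not periodic, so the result for $\alpha^{-1}$ shows that $\gamma^{-n}Y$ converges. Its limit must be $X$, and therefore $\gamma X=X$.
\end{proof}

\section{Cancellation on the train track}

A segment of $S$ is \emph{legal} if $\pi$ is isometric on it. Edges are legal. Since $f$ is $\lambda$-Lipschitz and $\pi f=H\pi$, the map $f$ embeds a legal segment as a legal segment $\lambda$ times as long.

A locally isometric path in a tree is isometric. So a segment between vertices, or a ray starting at a vertex, is cut by certain vertices (its illegal turns) into maximal legal subpaths. We call these its \emph{pieces}. A segment covered by $j$ legal segments has at most $j$ pieces. By Lemma \ref{escape}(2),
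\begin{equation}\label{short}
\text{for $X\in K$, legal subsegments of $[o,X]$ have length at most $2C$.}
\end{equation}

\subsection*{Overlaps}

\begin{lemma}\label{overlap}
Let $a,b$ range over all pairs of legal edge paths of length at most $2C$ which meet only at their common origin. Then the length $\ell$ of $\pi(a)\cap\pi(b)$ takes its values in a finite set $\mathcal L$.
\end{lemma}

This needs proof because $S$ may not be locally finite.

\begin{proof}
Parametrize $a$ and $b$ by arc length, so that $\ell$ is the largest number with $\pi a=\pi b$ on $[0,\ell]$. The pair $(a,b)$ has finitely many possible projections to $S/F$. It is therefore enough to show that, for a given projection, at most one value of $\ell$ occurs with neither $a(\ell)$ nor $b(\ell)$ a vertex.

Let $(a,b)$ and $(a',b')$ have the same projection, with such values $\ell\le\ell'$. For all but finitely many $t\in(0,\ell)$, there are unique $g_t,h_t\in F$ with $a'=g_ta$ and $b'=h_tb$ near $t$. Both elements carry $\pi a=\pi b$ to $\pi a'=\pi b'$ near $t$. Since $T$ has trivial arc stabilizers, $g_t=h_t$.

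At an exceptional $t\in(0,\ell)$, the values of this element just before and just after $t$ both send $a(t)$ to $a'(t)$ and $b(t)$ to $b'(t)$. They are equal, because $a(t)\ne b(t)$ and $S$ has trivial edge stabilizers. So a single element of $F$ carries $(a,b)$ to $(a',b')$ on $[0,\ell]$. It still does so slightly beyond $\ell$, as $a(\ell)$ and $b(\ell)$ are interior to edges. Hence $\ell'=\ell$.
\end{proof}

\subsection*{Swallowed pieces}

Let $\Delta$ be the finite set of numbers $|s|-\ell-\ell'$, where $s$ is an edge path of length $|s|\le2C$ and $\ell,\ell'\in\mathcal L$. Fix $m\ge1$ such that
\begin{equation}\label{gap}
\lambda^m|\delta|>2C\quad\text{for every nonzero }\delta\in\Delta,
\end{equation}
and put $\varphi=f^m$, $\beta=\alpha^m$. In a path with consecutive pieces $s_0,s_1,\dots$, we say that a piece $s_i$ with two neighbors is \emph{swallowed} if
\[
\varphi(s_i)\subset\varphi(s_{i-1})\cup\varphi(s_{i+1}).
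\]

\begin{lemma}\label{swallow}
If $X\in K$, infinitely many pieces of the ray $[o,X]$ are swallowed.
\end{lemma}

\begin{proof}
By \eqref{short} there are infinitely many pieces $s_i$. Suppose that, for large $i$, none is swallowed. We consider only large $i$. Let $c_i$ be the length of $\varphi(s_{i-1})\cap\varphi(s_i)$, and let $\ell_i\in\mathcal L$ be the length of $\pi(s_{i-1})\cap\pi(s_i)$.

Removing from $\varphi(s_i)$ its overlaps with $\varphi(s_{i-1})$ and $\varphi(s_{i+1})$, and taking the closure, leaves a nondegenerate legal segment $t_i$. Consecutive segments $t_{i-1},t_i$ meet only at a common endpoint $y_i$, so the $t_i$ form a ray. By (S4) this ray goes to $\beta X\in K$. It eventually coincides with $[o,\beta X]$, so \eqref{short} gives
\[
0<|t_i|=\lambda^m|s_i|-c_i-c_{i+1}\le2C .
\]

The legal segments $\varphi(s_{i-1})$ and $\varphi(s_i)$ issue from a common point. Let $u,u'$ be their other endpoints, so that $y_i\in[u,u']$. The images of these two segments in $T$ overlap in length $\lambda^m\ell_i$. Thus $\pi y_i$ is at distance $\lambda^m\ell_i-c_i$ from $[\pi u,\pi u']$, and bounded backtracking gives
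\[
0\le\lambda^m\ell_i-c_i\le C .
\]
The two estimates place $\lambda^m(|s_i|-\ell_i-\ell_{i+1})$ in $[-2C,2C]$. By \eqref{gap}, we conclude that $|s_i|=\ell_i+\ell_{i+1}$.

Let $x_i\in s_i$ be the point at distance $\ell_i$ from the beginning and $\ell_{i+1}$ from the end. By the definition of $\ell_{i+1}$ we have $\pi x_i=\pi x_{i+1}$, so the $x_i$ all have the same image $z\in T$. They lie in finitely many $F$-orbits, because $\mathcal L$ and $S/F$ are finite. Hence, for some $j$, infinitely many of them have the form $x_i=g_ix_j$. These elements $g_i$ fix $z$, and they converge to $X$ by (S2). This contradicts Lemma \ref{escape}(3).
\end{proof}

\section{Proof of Theorem \ref{finite}}

\subsection*{Bridges}

Let $\Sigma\subset S$ be the convex hull of the orbit $Po$. By (S2), its ends lie in $\bo P$. So each $X\in K$ is the end of a unique ray $\rho(X)\subset[o,X]$ meeting $\Sigma$ exactly at its origin, and $\rho(pX)=p\rho(X)$ for $p\in P$.

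Let $\rho_j(X)$ be the union of the first $j$ pieces of $\rho(X)$. By (S1) it is a locally constant function of $X\in K$. Translation by an element of $F$ preserves the property of being swallowed. Cocompactness of the action of $P$ on $K$, together with Lemma \ref{swallow}, therefore gives:

\begin{itemize}
\item[(i)] For each $j$, the segments $\rho_j(X)$, $X\in K$, fall into finitely many $P$-orbits.
\item[(ii)] For each integer $c$ there is $j$ such that every $\rho_j(X)$, $X\in K$, contains $c+1$ pairwise non-adjacent swallowed pieces, together with their neighbors.
\end{itemize}

The \emph{bridge} of two distinct ends $X,Y\in\bo S$ is the shortest segment from $\Sigma$ to the line $(X,Y)$. If the line meets $\Sigma$, we take any common vertex. Let $N(X,Y)$ be the number of pieces of the bridge, which is $0$ for a point. If $X\in K$, a nondegenerate bridge is an initial segment of $\rho(X)$. If also $Y\in K$, it equals $\rho(X)\cap\rho(Y)$.

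\begin{lemma}\label{expand}
There is an integer $L\ge0$ such that, if $X\in K$ and $Y\in\bo S$ are distinct and $N(X,Y)>L$, then $N(\beta^{-1}X,\beta^{-1}Y)>N(X,Y)$.
\end{lemma}

\begin{proof}
Put $X'=\beta^{-1}X\in K$ and $Y'=\beta^{-1}Y$, which is in $\bo S$ by (S4). Let $\sigma=[x,y]$ be their bridge, with $x\in\Sigma$. Write $N=N(X,Y)$ and $N'=N(X',Y')$.

The set $\varphi(Po)=P\varphi(o)$ lies at bounded distance from $Po$, and $\varphi$ has bounded backtracking. So $\varphi(x)$ is uniformly close to $\Sigma$. By bounded backtracking and (S4), the point $\varphi(y)$ is uniformly close to the line $(X,Y)$. Any path from $\Sigma$ to this line covers the bridge of $X$ and $Y$, if that bridge is nondegenerate. The bridge is thus covered by the images of the $N'$ pieces of $\sigma$ together with at most $c$ edges, where $c$ does not depend on $X$ or $Y$. All these segments are legal, so $N\le N'+c$.

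Take $j$ as in (ii), and set $L=j+c$. If $N>L$, then $N'>j$, so $\sigma$ contains $\rho_j(X')$. We may then omit from the cover the images of $c+1$ non-adjacent swallowed pieces. This gives $N\le N'-1$.
\end{proof}

\subsection*{The count}

For $X,Y$ as in Lemma \ref{expand}, iteration gives
\begin{equation}\label{back}
N(X,Y)>L\quad\Longrightarrow\quad N(\beta^{-n}X,\beta^{-n}Y)>n\ \text{ for all }n\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
(1) Let $M$ be the number of $P$-orbits of segments $\rho_{L+1}(X)$, which is finite by (i). Suppose that $X_0,\dots,X_M\in K$ lie in distinct $P$-orbits. For $i\ne j$, at most one $p\in P$ satisfies $N(X_i,pX_j)>0$, since such a $p$ takes the first edge of $\rho(X_j)$ to the first edge of $\rho(X_i)$. So some integer $n$ bounds all the numbers $N(X_i,pX_j)$ with $i\ne j$ and $p\in P$.

By the choice of $M$, there are $i\ne j$ and $p\in P$ with $\rho_{L+1}(\beta^nX_i)=\rho_{L+1}(p\beta^nX_j)$. Then $N(\beta^nX_i,p\beta^nX_j)>L$, and \eqref{back} gives $N(X_i,\beta^{-n}(p)X_j)>n$. This is a contradiction, so $K$ has at most $M$ orbits.

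(2) Suppose $\beta^rX=X$. As $\bo S$ is dense in the Cantor set $\bo F$, there is an end $Y\ne X$ in $U(e)$, where $e$ is the last edge of $\rho_{L+1}(X)$. Then $N(X,Y)>L$, so $N(X,\beta^{-rn}Y)\to\infty$ by \eqref{back}. By (S1), this implies $\beta^{-rn}Y\to X$.
\end{proof}

The proof of Theorem I is now complete.

\section{An example and two remarks}

Let $\alpha:a\mapsto aba$, $b\mapsto ab$ be the square of the automorphism in the introduction. We may take for $S$ the Cayley tree. The commutator $u=a^{-1}b^{-1}ab$ is fixed by $\alpha$, so it commutes with $H$ and fixes $Q$. Hence $P=\langle u\rangle$. The inverse of $\alpha$ sends $a^{-1}$ to $a^{-1}b$ and $b$ to $a^{-1}b^2$, so $g_n=\alpha^{-n}(a^{-1})$ converges to a fixed point $X=a^{-1}ba^{-1}b^2\cdots$. Since $g_nQ=H^{-n}(a^{-1}Q)\to Q$, this point does not escape. Thus $K$ contains the infinite orbit $PX$. The automorphism $g\mapsto u\alpha(g)u^{-1}$ has the same $Q$, $P$ and $K$, and it sends $X$ to $uX$. So both periodic and non-periodic points of $K$ do occur in \S4.

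Our exponent $q_k$ is far from optimal. Once Theorem I is known, any common multiple of the periods of the periodic points of $\alpha$ in $\ov F$ may serve as exponent, and good bounds for these periods are given in \cite{LL2}. Likewise, the number $M$ of \S6 depends on $\alpha$. A bound on the number of $P$-orbits in $K$ in terms of $k$ alone is provided by \cite{CH}, but is not needed for Theorem I.

\begin{thebibliography}{99}

\bibitem{BFH1} M. Bestvina, M. Feighn, M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

\bibitem{BFH2} M. Bestvina, M. Feighn, M. Handel, \emph{The Tits alternative for $\mathrm{Out}(F_n)$ I: Dynamics of exponentially-growing automorphisms}, Ann. of Math. \textbf{151} (2000), 517--623.

\bibitem{BH} M. Bestvina, M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

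\bibitem{BHLM} I. Bhattacharyya, R. Halder, N. Lazarovich, M. Mj, \emph{Finiteness of Cannon--Thurston fibers}, arXiv:2603.22428.

\bibitem{Co} D. Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem{CH} T. Coulbois, A. Hilion, \emph{Rips induction: index of the dual lamination of an $\R$-tree}, Groups Geom. Dyn. \textbf{8} (2014), 97--134; arXiv:1002.0972.

\bibitem{CK} E.M. Coven, M. Keane, \emph{Every compact metric space that supports a positively expansive homeomorphism is finite}, IMS Lecture Notes Monogr. Ser. \textbf{48} (2006), 304--305.

\bibitem{GJLL} D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998), 425--452.

\bibitem{GL} D. Gaboriau, G. Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ecole Norm. Sup. \textbf{28} (1995), 549--570.

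\bibitem{Hi} A. Hilion, \emph{Free group automorphisms with parabolic boundary orbits}, Algebr. Geom. Topol. \textbf{12} (2012), 933--950.

\bibitem{LL1} G. Levitt, M. Lustig, \emph{Most automorphisms of a hyperbolic group have very simple dynamics}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 507--517.

\bibitem{LL2} G. Levitt, M. Lustig, \emph{Periodic ends, growth rates, H\"older dynamics for automorphisms of free groups}, Comment. Math. Helv. \textbf{75} (2000), 415--430.

\bibitem{LL3} G. Levitt, M. Lustig, \emph{Irreducible automorphisms of $F_n$ have North-South dynamics on compactified outer space}, J. Inst. Math. Jussieu \textbf{2} (2003), 59--72.

\bibitem{LL} G. Levitt, M. Lustig, \emph{Automorphisms of free groups have asymptotically periodic dynamics}, J. Reine Angew. Math. \textbf{619} (2008), 1--36; arXiv:math/0407437.

\bibitem{Lu} M. Lustig, \emph{Train track maps for graphs of groups}, arXiv:2003.01755.

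\bibitem{Mu} J.P. Mutanguha, \emph{Limit trees for free group automorphisms: universality}, arXiv:2210.01275.

\end{thebibliography}

\end{document}
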